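# Zero Modes of Supersymmetric Quantum Mechanics with Long-Range Correlated Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normalized ground state of the Witten Hamiltonian when the disorder is a fractional Gaussian field, in any dimension $d$ and for any Hurst exponent $0<H<1$. We prove that all its correlation functions are given, up to constants, by a product of factors $(1+\ell)^{-d-H}$ over a minimal spanning tree. We obtain the large distance asymptotics of the density correlations with a uniform error bound. We also show that all positive moments have a thermodynamic limit and that the multifractal exponents vanish.

## 1 Introduction

A disordered Hamiltonian of the form $\mathcal Q^\dagger\mathcal Q$, with $\mathcal Q=-\nabla+\frac12\nabla U$, has a ground state $\psi_0$ which is known for every realization of $U$:
$$\rho(x)\equiv\psi_0^2(x)=\frac{e^{U(x)}}{Z},\qquad Z=\int dx\,e^{U(x)} .$$
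The same function is a zero mode of the Dirac operator with a random mass ($d=1$) or a random magnetic field ($d=2$). Its statistics are hard to obtain because of the normalization $Z$. What is known depends on the correlations of $U$.

1. When $U$ is a Brownian motion one can use Liouville quantum mechanics (Broderix and Kree 1995, Shelton and Tsvelik 1998). For a standard Brownian bridge on a ring of length $L$, Comtet and Texier (1997) found that the integer moments of $\rho$ behave as $1/L$, and that
$$C_n(x_1,\dots,x_n)\equiv\langle\rho(x_1)\cdots\rho(x_n)\rangle\simeq\frac{(2\pi)^{-(n-1)/2}}{(n-1)!}\,\frac{\sqrt L}{(l_1\cdots l_n)^{3/2}}\tag{1}$$
when the gaps $l_i$ between the points are large. The exponent $3/2$ does not depend on the power of $\rho$ (Balents and Fisher 1997). It comes from nearly degenerate extrema of $U$ (Monthus and Le Doussal 2004).

2. When the correlations are logarithmic, $\psi_0$ is multifractal (Chamon et al. 1996, Carpentier and Le Doussal 2001). Comtet and Texier closed their paper by asking about the intermediate cases.

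3. When the increments of $U$ scale as $|x|^H$, the Markov property is in general lost. The closest rigorous results concern one exponential functional or one maximum of a fractional Brownian motion (Molchan 1999, Aurzada et al. 2020). For $d=1$ and $H<1/2$, Mönch (2026) constructed the limiting process seen from the maximum. The zero mode itself has been studied non-rigorously in $d=2$ (Khveshchenko and Yashenkin 2002) and numerically in $d=1$ (Takeda and Ichinose 2003). Droplet scaling (Fisher and Huse 1986) suggests a two-point function decaying as $|x|^{-d-H}$, but we know of no proof.

Here we treat the third case. Let $U$ be the centred Gaussian field on the $d$-dimensional torus of side $L\ge1$ with covariance
$$K(x)=L^{-d}\sum_{k\in(2\pi/L)\mathbb Z^d\setminus\{0\}}|k|^{-d-2H}e^{ik\cdot x},\qquad 0<H<1 .\tag{2}$$
The disorder strength has been absorbed in the unit of length. The Brownian bridge is the case $d=1$, $H=1/2$. We put $A=(-\Delta)^{d/2+H}$ and $W(h)=\int U\,Ah$. The symbols $\lesssim$, $\asymp$ and $O$ hide constants which depend only on $d$, $H$, $n$ and the powers $q_i$ below.

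**Theorem 1.** *For all $q_1,\dots,q_n>0$ and all points $x_1,\dots,x_n$, distinct or not,*
$$\Big\langle\prod_{i=1}^n\rho(x_i)^{q_i}\Big\rangle\asymp L^{-d}\prod_e(1+\ell_e)^{-d-H},\tag{3}$$
*where the $\ell_e$ are the edge lengths of a minimal spanning tree of the points.*

**Theorem 2.** *For $n\ge2$ there is a positive continuous function $\Phi_n$ of $n$ distinct points of the unit torus such that, whenever $\ell=\min_{i\ne j}|x_i-x_j|\ge1$,*
$$C_n(x)=\frac{\Phi_n(x/L)}{(n-1)!\,L^{nd+(n-1)H}}\Big[1+O\big(\ell^{-H/(1+H)}\big)\Big].\tag{4}$$
*It is determined by the maximum of $U$ on the unit torus: for smooth $f_i$ with disjoint supports,*
$$\int\Phi_n(\xi)\prod_if_i(\xi_i)\,d\xi_i=(-1)^{n-1}\big\langle(\max U)\;{:}W(f_1)\cdots W(f_n){:}\big\rangle ,\tag{5}$$
*where the colons denote the Wick product.*

**Theorem 3.** *There are finite positive constants $Y_q$, for every $q>0$, and $c_{d,H}$ such that*
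$$\langle\rho(x)^q\rangle\sim\frac{Y_q}{L^d}\quad(L\to\infty),\qquad C_2(0,x)\sim\frac{c_{d,H}}{L^d\,|x|^{d+H}}\quad(|x|\to\infty,\ |x|/L\to0).\tag{6}$$

In part 2 we weight the disorder by the product in (3) and use convexity to obtain bounds which are uniform in $L$ and in the points. In part 3 we deduce Theorems 1 and 2. In part 4 we prove Theorem 3 and discuss multifractality.

## 2 Properties of the weighted disorder

### 2.1 The Gaussian potential

For a measure or density $m$ we write $m[h]=\int h\,dm$. A *bump of size $r$* is a smooth function supported in a ball of radius $O(r)$, with $|\partial^\alpha h|\lesssim r^{-|\alpha|}$ up to a fixed large order. Mollifying the indicator of the ball $B(x,3r/2)$ gives a bump $0\le\chi_{x,r}\le1$ which equals $1$ on $B(x,r)$ and vanishes outside $B(x,2r)$.

Let $(h,g)_A=\int hAg$, with norm $\|h\|_A$, and let $[f]_H$ be the Hölder seminorm of exponent $H$. A bump of size $r$ satisfies
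$$\int|Ah|\lesssim r^{-2H},\qquad\|h\|_A\lesssim r^{-H},\qquad\Big|\int fAh\Big|\lesssim[f]_H\,r^{-H}.\tag{7}$$
Indeed $\int Ah=0$, and a bump centred at the origin of $\mathbb R^d$ obeys $|Ah(x)|\lesssim r^{-d-2H}(1+|x|/r)^{-2d-2H}$. One then periodizes. For $r\gtrsim L$ the bounds follow directly from the Fourier series.

On measures of total mass zero, define the positive form $\mathcal E(\sigma,\tau)=\iint K(x-y)\sigma(dx)\tau(dy)$. We call $\delta_x-\delta_y$ a dipole of length $|x-y|$. For dipoles $\tau,\tau'$ of lengths $r\le s$, comparison of (2) with an integral gives
$$|\mathcal E(\tau,\tau')|\lesssim\int dk\,\frac{\min(1,|k|r)\min(1,|k|s)}{|k|^{d+2H}}\lesssim(rs)^H(r/s)^\kappa,\tag{8}$$
where $\kappa=\frac12\min(H,1-H)$.

Finally,
$$|\partial^\alpha K(x)|\lesssim|x|^{2H-|\alpha|}\qquad(|\alpha|\ge1).\tag{9}$$
To see this, cut (2) into dyadic shells and use Poisson summation. Then $K$ is a sum over $r=2^j\lesssim L$ of the periodizations of $r^{2H}g(x/r)$, with $g$ an even Schwartz function. The terms $r\le|x|$ are summed using rapid decay. The others form a geometric series, where for $|\alpha|=1$ evenness supplies a factor $|x|/r$.

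### 2.2 Integration by parts and convexity

Fix a set of *pins* $S=\{x_1,\dots,x_n\}$ with charges $q_i$, and put
$$\lambda=\sum_iq_i\delta_{x_i},\qquad Q=\sum_iq_i,\qquad F=\prod_i\rho(x_i)^{q_i}=e^{\lambda[U]}Z^{-Q}.$$
The weighted average is $\mathbb EG=\langle FG\rangle/\langle F\rangle$, and $\|G\|_2^2=\mathbb EG^2$. We write
$$V=-\ln\rho,\qquad u=\mathbb EV,\qquad\nu=\mathbb E\rho,\qquad\sigma=Q\nu-\lambda,\qquad D(z)=\operatorname{dist}(z,S).$$
A superscript $z$ means that a pin of charge $1$ is added at $z$. Thus $\mathbb E(\rho(z)G)=\nu(z)\,\mathbb E^zG$.

Let $G$ be unchanged when a constant is added to $U$, and let $\partial_h$ be the derivative along $U\to U+th$. Gaussian integration by parts gives
$$Q\,\mathbb E(\rho[h]G)=\lambda[h]\,\mathbb EG-\mathbb E(W(h)G)+\mathbb E\,\partial_hG.\tag{10}$$
Taking $G=1$ we get
$$\sigma[h]=-\mathbb EW(h)=\int uAh,\qquad\text{hence}\qquad u=K*\sigma+\text{const}.\tag{11}$$

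By Hölder's inequality $\ln F$ is concave in $U$. Hargé (2004) proved that, for a centred Gaussian measure weighted by a log-concave function, $\mathbb E\Psi(U-\mathbb EU)\le\langle\Psi(U)\rangle$ for convex $\Psi$. This passes from finite dimension to our field by truncating the Fourier series. By (8) and Dudley's bound, the oscillation of the unweighted field on a ball of radius $r$ is $O(r^H)$ in mean square. Therefore
$$\operatorname{Var}W(h)\le\|h\|_A^2,\qquad\big\|\operatorname{osc}_{B(x,r)}(V-u)\big\|_2\lesssim r^H .\tag{12}$$

### 2.3 The mean profile

Equation (12) controls the fluctuations of $V$. The main step is to control its mean $u$.

**Lemma 1.** *Uniformly in $L$, $S$, $x$ and $r>0$, and for bumps $h$ of size $r$,*
$$\nu(D>r)\lesssim r^{-H},\quad\|V(x_i)\|_2\lesssim1,\quad\|\operatorname{osc}_{B(x,r)}V\|_2\lesssim r^H,\quad\|W(h)\|_2\lesssim r^{-H}.\tag{13}$$

*Proof.* Put $a=\max(1,[u]_H)$, which is finite by (8) and (11), and $R=a^{1/H}$. We first bound everything in terms of $a$, and then show that $a\lesssim1$.

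*(i) Preliminary bounds.* By (7) and (11), $|\sigma[h]|\lesssim ar^{-H}$. The indicator of a shell $\{r/2<D\le r\}$ is dominated by a sum of boundedly many bumps $\chi_{y,r/8}$ which vanish on $S$. For such bumps $\sigma[h]=Q\nu[h]$. Summing over shells, and using (12), we obtain
$$\nu(D>r)\lesssim ar^{-H},\qquad\|\operatorname{osc}_{B(x,r)}V\|_2\lesssim ar^H .\tag{14}$$
We claim also that
$$u\ge-Ca\ \text{ everywhere},\qquad\|V(x_i)\|_2\lesssim a^2.\tag{15}$$
Since $\int e^{-V}=1$, we have $V(z)\ge-C-\operatorname{osc}_{B(z,1)}V$. This gives the first bound.

For the second, take $h=\chi_{x_i,MR}$ with $M$ a large constant. Then $Q\nu[h]\ge q_i-CM^{-H}\ge q_i/2$. So, with probability at least $c=q_i/4Q$, the ball $B=B(x_i,2MR)$ has $\rho$-mass at least $c$. On that event $V(x_i)\le\operatorname{osc}_BV+\ln(|B|/c)$. By (14) and Markov's inequality, $|V(x_i)|\lesssim a^2$ with probability bounded below.

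Now exponentiate the normalization, as in the Liouville approach (Kogan et al. 1996). Introduce a real variable $t$ and the joint weight $\exp(\lambda[U+t]-\int e^{U+t})\,dt$. Under it $U$ has the weighted law, and $\Gamma=Ze^t$ is an independent gamma variable of parameter $Q$. The joint law is log-concave, and so is the law of the linear functional
$$U(x_i)+t=\ln\Gamma-V(x_i)$$
(Borell 1974). A log-concave density on the line is at most the inverse of its standard deviation (Lovász and Vempala 2007). Our variable lies in $[-Ca^2,Ca^2]$ with probability bounded below. Its standard deviation, and then its mean, are therefore $O(a^2)$. This proves (15).

*(ii) Contribution of one shell.* Put $r_j=2^jR$ for $j\in\mathbb Z$. Let $\Lambda_0=\{D\le R\}$ and $\Lambda_j=\{r_{j-1}<D\le r_j\}$ for $j\ge1$. We show that
$$\int_{\Lambda_j}u\,d\nu\le Ca .\tag{16}$$
Cover $\Lambda_j$ by the bumps of (i), or by the $\chi_{x_i,R}$ if $j=0$. Each such $h$ has size $r=r_j\ge R$, is supported in some $B=B(x_i,2r)$, and obeys $\nu[h]\lesssim ar^{-H}$. With $G=\sup_B(u-V)$ we have
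$$\nu[hu]\le\mathbb E(\rho[h]G)+\mathbb E\rho[hV].$$
The variable $G$ differs from the centred variable $(u-V)(x_i)$ by at most $\operatorname{osc}_B(V-u)$. Hence $\mathbb EG\lesssim r^H$ and $\|G\|_2\lesssim r^H+a^2$. Also $|\partial_hG|\le1$, because $\partial_hV(z)=\rho[h]-h(z)$. Equations (10)–(12) give
$$\mathbb E(\rho[h]G)=\nu[h]\,\mathbb EG+\frac{\mathbb E\partial_hG-\operatorname{Cov}(W(h),G)}{Q}\le C(a+a^2r^{-H})\le Ca .$$
By concavity of $-t\ln t$,
$$\mathbb E\rho[hV]\le\nu[h]\ln\frac{\int h}{\nu[h]}\le C+Car^{-H}\ln(2r)\le Ca .$$
Since $u+Ca\ge0$, summing over the bumps proves (16).

*(iii) Decomposition into dipoles.* Let $\pi(z)$ be a nearest pin to $z$. Take a minimal spanning tree of the distinct pins. Removing an edge $e=(e_+,e_-)$ splits them into sets $S_+\ni e_+$ and $S_-\ni e_-$, at distance $\ell_e$ from each other. Then
$$\sigma=Q\int(\delta_z-\delta_{\pi(z)})\,\nu(dz)+\sum_ef_e(\delta_{e_+}-\delta_{e_-}),\qquad f_e=Q\nu(\pi^{-1}S_+)-\lambda(S_+).$$
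The function $h=1-\prod_{x\in S_+}(1-\chi_{x,\ell_e/8})$ is a bounded sum of bumps of size $\ell_e$. It equals $h\circ\pi$ where $D\le\ell_e/8$. Hence
$$f_e=\sigma[h]+Q\nu[h\circ\pi-h]=O(a\ell_e^{-H}).$$
Write $\sigma=\sum_{j\in\mathbb Z}\sigma_j$, where $\sigma_j$ collects the dipoles with length in $(r_{j-1},r_j]$. Their total weight is $O(ar_j^{-H})=O(2^{-jH})$, so by (8)
$$|\mathcal E(\sigma_j,\sigma_k)|\lesssim a^2\,2^{-\kappa|j-k|}.$$
The weight of all the dipoles together is finite, so the sums below converge absolutely.

*(iv) Localization in scale.* We may assume $a>1$. Choose a dipole $\tau$, of length $s\in(r_{m-1},r_m]$, such that $\tau[u]=\mathcal E(\tau,\sigma)\ge as^H/2$. In the spirit of Agmon's weighted energy method, put
$$w_j=e^{-\varepsilon|j^+-m^+|},\qquad\sigma_w=\sum_jw_j\sigma_j,$$
where $j^+=\max(j,0)$. Since $|1-w_j|\le\varepsilon|j-m|$, (8) gives $|\mathcal E(\tau,\sigma-\sigma_w)|\lesssim\varepsilon as^H$. For small $\varepsilon$, the Cauchy–Schwarz inequality then yields
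$$\mathcal E(\sigma_w,\sigma_w)\ge ca^2,\tag{17}$$
with $c>0$ independent of $\varepsilon$. On the other hand
$$\mathcal E(\sigma_w,\sigma_w)=\sum_jw_j^2\sigma_j[u]-\frac12\sum_{j,k}(w_j-w_k)^2\,\mathcal E(\sigma_j,\sigma_k).$$
The double sum is $O(\varepsilon a^2)$, because $\sum_j(w_{j+p}-w_j)^2\lesssim\varepsilon p^2$.

For $j\ge1$ we have $\sigma_j=Q\nu|_{\Lambda_j}+\alpha_j$, where $\alpha_j$ is carried by $S$ and has total variation $O(2^{-jH})$. Since $w_j=w_0$ for $j\le0$,
$$\sum_jw_j^2\sigma_j[u]=Q\sum_{j\ge0}w_j^2\int_{\Lambda_j}u\,d\nu-w_0^2\lambda[u]+\sum_{j\ge1}(w_j^2-w_0^2)\,\alpha_j[u].$$
By (15), (16) and $|w_j^2-w_0^2|\le2\varepsilon j$, the three terms are at most $Ca/\varepsilon$, $Ca$ and $C\varepsilon a^2$. Comparing with (17),
$$ca^2\le C\varepsilon a^2+Ca/\varepsilon .$$
Fixing $\varepsilon$ small gives $a\lesssim1$. The bounds (13) now follow from (11), (12) and step (i). ∎

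## 3 Correlation functions of the zero mode

Adding a pin of charge $1$ at $y$ multiplies $\langle F\rangle$ by $\nu(y)$. We estimate $\nu$ first on a ball and then pointwise.

### 3.1 Weight of a distant peak

**Lemma 2.** *If $r=D(y)\ge1$, then $\nu(B(y,r/2))\asymp r^{-H}$.*

*Proof.* The upper bound is contained in (13). For the lower bound let $h=\chi_{y,r/4}$. By (13), for a large constant $M$ the event
$$\Omega=\Big\{\sup_{B(y,r/4)}V\le Mr^H,\quad|W(h)|\le Mr^{-H}\Big\}$$
has weighted probability at least $1/2$. Since $h$ vanishes on $S$, we have $F(U+th)=F(U)\,\rho[e^{th}]^{-Q}$. On $\Omega$ this is at most $F(U)/2$ when $t=t_0=M'r^H$, for a large constant $M'$. Consequently
$$\tfrac14\langle F\rangle\le\big\langle1_\Omega\,(F(U)-F(U+t_0h))\big\rangle=Q\int_0^{t_0}dt\,\big\langle1_\Omega(U)\,(F\rho[h])(U+th)\big\rangle .$$
The Cameron–Martin formula reads
$$\langle G(U)\rangle=\big\langle G(U+th)\,e^{-tW(h)-t^2\|h\|_A^2/2}\big\rangle .$$
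On $\Omega$ the exponential is bounded below for $0\le t\le t_0$. The integrand above is therefore $O(\langle F\rho[h]\rangle)$, and $1\lesssim t_0\,\nu[h]$. ∎

### 3.2 Displacement of one point

**Lemma 3.** *If $x_n$ is at distance $r>0$ from the set of the other pins, then $|\nabla_{x_n}\ln\langle F\rangle|\lesssim1/r$.*

*Proof.* We change variables, as in the derivation of a Ward identity. For a unit vector $e$, put $v=re\,\chi_{x_n,r/4}$ and $T_t(z)=z+tv(z)$. After moving $x_n$ to $x_n+tre$, the correlation function is
$$\Big\langle e^{\lambda[U\circ T_t]}\Big(\int e^{U\circ T_t}\det\nabla T_t\Big)^{-Q}\Big\rangle .$$
By (9), the covariance of $U\circ T_t$ is continuously differentiable in $t$ in the uniform norm. Its derivative at $t=0$ is
$$k(z,y)=(v(z)-v(y))\cdot\nabla K(z-y),\qquad|k(z,y)|\lesssim|z-y|^{2H}.$$
Differentiating the Gaussian average with respect to its covariance gives
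$$re\cdot\nabla_{x_n}\ln\langle F\rangle=-Q\nu[\operatorname{div}v]+\tfrac12\mathbb E\,\mathcal T(k).\tag{18}$$
Here $F\mathcal T$ is the second derivative of $F$. With $k(m,m')=\iint k\,dm\,dm'$,
$$\mathcal T(k)=k(\lambda-Q\rho,\lambda-Q\rho)+Qk(\rho,\rho)-Q\int k(z,z)\rho(z)\,dz .$$
The first term of (18) is bounded.

To treat the second, take a bump $0\le\theta\le1$ of size $r$ which equals $1$ for $r/5\le|z-x_n|\le3r/5$ and vanishes outside $r/6\le|z-x_n|\le2r/3$. Split $k=k_1+k_2$, with $k_1(z,y)=\theta(z)\theta(y)k(z,y)$.

The kernel $k_1$ vanishes at the pins and on the diagonal, so
$$|\mathbb E\,\mathcal T(k_1)|\lesssim\int dz\,\theta(z)\nu(z)\int dy\,\theta(y)\,|z-y|^{2H}\nu^z(y).$$
On the domain of integration, $\operatorname{dist}(y,S\cup\{z\})\gtrsim|z-y|$. Lemma 1 for the pins $S\cup\{z\}$ bounds the inner integral by a sum of $s^{2H}s^{-H}$ over dyadic $s\lesssim r$, which is $O(r^H)$. Since $\nu[\theta]\lesssim r^{-H}$, the contribution of $k_1$ is bounded.

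For $k_2$ we integrate by parts. If $h$ and $g$ are bumps of sizes $r$ and $s$, then by (13)
$$\mathbb E\,\mathcal T(h\otimes g)=\mathbb E(W(h)W(g))-(h,g)_A=O\big((rs)^{-H}\big).\tag{19}$$
The same bound holds for any kernel supported in a product of balls of radii $O(r)$ and $O(s)$ whose derivatives $\partial_z^\alpha\partial_y^\beta$ are $O(r^{-|\alpha|}s^{-|\beta|})$. Indeed, a double Fourier series multiplied by cutoffs writes it as a combination of products $h\otimes g$ with summable coefficients.

Now $k_2$ vanishes for $|z-y|<r/20$, since there either $\theta(z)\theta(y)=1$ or $v(z)=v(y)$. It also vanishes unless one variable lies in $B(x_n,r/2)$. Apply in each variable a dyadic partition of unity centred at $x_n$, starting at scale $r$. By (9), each piece is $rs^{2H-1}$ times a kernel of the above type, with $s=2^jr$ and $j\ge0$. By (19) it contributes $O((r/s)^{1-H})$, and the sum over $j$ is bounded. ∎

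### 3.3 The spanning tree law

We now prove Theorem 1. The key estimate is that, for every $y$,
$$\nu(y)\asymp(1+D(y))^{-d-H}.\tag{20}$$
If $r=D(y)\ge1$, Lemma 3 shows that $\nu$ varies by a bounded factor on $B(y,r/2)$. Then (20) follows from Lemma 2. If $D(y)\le1$, Jensen's inequality and (13) give
$$\nu(y)=\mathbb Ee^{-V(y)}\ge c,\qquad1/\nu(y)=\mathbb E^ye^{V(y)}\ge c .$$

By stationarity $C_1=L^{-d}$. Add the other points in the order of Prim's algorithm. The distances from each new point to the previous ones are then the edge lengths of a minimal spanning tree. Thus (20) gives (3) when all $q_i=1$.

For two sets of charges $q$ and $q'$ at the same points, Jensen's inequality and (13) give
$$\langle F_{q'}\rangle/\langle F_q\rangle=\mathbb E_q\,e^{-\sum_i(q_i'-q_i)V(x_i)}\ge c .$$
Exchanging $q$ and $q'$ gives the reverse bound. ∎

### 3.4 Long range behaviour

To prove Theorem 2 we vary the size of the system. By scaling, $c_b(\xi)=L^{nd}C_n(L\xi)$ is the correlation function on the unit torus for the potential $bU$, with $b=L^H$.

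Take $f_i=\chi_{x_i,s}$ with $s\le\ell/16$, and $h_i=\chi_{x_i,\ell/4}$. Put $J(b)=\langle\prod_i\rho[f_i]\rangle$. When $b$ varies, these functions are kept fixed on the unit torus, so that $s^H$ and $\ell^H$ are proportional to $b$.

Let $\bar{\mathbb E}$ be the weighted average for unit charges at points $z_1,\dots,z_n$, themselves averaged with the density $C_n(z)\prod_if_i(z_i)/J$. Then
$$b\,\partial_b\ln J=\bar{\mathbb E}\Big(n\rho[V]-\sum_iV(z_i)\Big).$$
By (11) and (13), $\nu[h_i]=1/n+O(\ell^{-H})$. Using (10) with $h=h_i$ and $G=V(z_i)$, and then (13), we get
$$\mathbb EV(z_i)=n\,\mathbb E\big(\rho[h_i]V(z_i)\big)+1-\frac1n+O(\ell^{-H}).$$
Moreover $\mathbb E(\rho(y)|V(y)|)=\nu(y)\,\mathbb E^y|V(y)|\lesssim\nu(y)$. Replacing $\rho[V]$ by $\sum_i\rho[h_iV]$ therefore costs $O(\ell^{-H})$. We arrive at
$$b\,\partial_b\ln(b^{n-1}J)=\frac nJ\sum_i\Delta_i+O(\ell^{-H}),\tag{21}$$
where, since $f_i=f_ih_i$,
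$$\Delta_i=\Big\langle\prod_{j\ne i}\rho[f_j]\iint dz\,dy\,f_i(z)\,h_i(z)h_i(y)\,\rho(z)\rho(y)\,(V(y)-V(z))\Big\rangle .$$

Apart from $f_i(z)$, the integrand is antisymmetric in $z$ and $y$. We may thus replace $f_i(z)$ by
$$f_i(z)-\min(f_i(z),f_i(y))\lesssim1_{B(x_i,2s)}(z)\,\min(1,|z-y|/s).$$
Treat $y$ as an extra pin. By (13), $|V(y)-V(z)|$ then has bounded mean. On the support of $h_i$, the distance from $y$ to the other $n$ pins is comparable to $|z-y|$. By (13) again, the integral over $y$ is bounded by a sum of $\min(1,t/s)\,t^{-H}$ over dyadic $t$, which is $O(s^{-H})$. By Lemma 3, replacing $f_i$ by $1_{B(x_i,2s)}$ changes $J$ by a bounded factor. Hence (21) is $O(s^{-H})$.

Since $s^{-H}$ decreases as $1/b$, integration from $b$ to any $b'>b$ changes $\ln(b^{n-1}J)$ by $O(s^{-H})$. By Lemma 3, $J$ equals $c_b(\xi)$ times the integrals of the $f_i$ over the unit torus, up to a factor $e^{O(s/\ell)}$, uniformly in $b$. Therefore
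$$\Big|\ln\frac{b'^{\,n-1}c_{b'}(\xi)}{b^{n-1}c_b(\xi)}\Big|\lesssim s^{-H}+\frac s\ell\lesssim\ell^{-H/(1+H)},$$
on choosing $s=\ell^{1/(1+H)}/16$. So $(n-1)!\,b^{n-1}c_b$ converges locally uniformly to a positive continuous limit $\Phi_n$, and (4) holds.

It remains to identify the limit. On the unit torus, for any smooth $f_i$ with disjoint supports,
$$\partial_{f_1}\cdots\partial_{f_n}\,\frac1b\ln\int e^{bU}=(-b)^{n-1}(n-1)!\prod_i\rho[f_i].$$
We average and integrate by parts, which replaces the derivatives by the Wick product. The quantity $b^{-1}\ln\int e^{bU}$ tends to $\max U$ and is dominated by $\max|U|$. This gives (5). ∎

## 4 Thermodynamic limit and multifractality

### 4.1 Comparison of two boxes

Consider two tori of sides $L$ and $L'\in[L,L^2]$, with $L$ large. Represent them by cubes centred at $0\in\mathbb R^d$, the second one rotated arbitrarily. Each carries one pin of charge $1$ at the origin, and primes refer to the second. We couple the two weighted fields through an adapted drift. Convexity has been used in this way for exponential interactions by Barashkov and Gubinelli (2023).

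Work in the real Hilbert space of square integrable functions with $g(-k)=\overline{g(k)}$. Let $[k]$ be the point of the dual lattice nearest to $k$, and put
$$g_z(k)=(2\pi)^{-d/2}\,(e^{i[k]\cdot z}-1)\,|[k]|^{-d/2-H},$$
with $g_z(k)=0$ if $[k]=0$. Then $(g_z,g_y)$ is the covariance of $X=U-U(0)$. The integral in (8) bounds all scalar products among the $g_z$ and $g'_y$. Comparing each with the function obtained by replacing $[k]$ by $k$, whose gradient is $O(|z||k|^{-d/2-H})$, gives
$$\|g_z-g'_z\|\lesssim|z|\,L^{H-1}.\tag{22}$$
We write $g[m]=\int g_z\,m(dz)$. If $h(0)=0$, the Cauchy–Schwarz inequality gives
$$|m[h]|\le\|h\|_A\,\|g[m]\|.\tag{23}$$

We use the following result (Föllmer 1985, Lehec 2013). Let $\beta_t$ be a cylindrical Brownian motion with filtration $\mathcal F_t$ and semigroup $P_t$. Solve $d\omega_t=d\beta_t+v_t\,dt$ with $\omega_0=0$ and $v_t=\nabla\ln P_{1-t}F(\omega_t)$. Then $\omega_1$ has the Gaussian law weighted by $F$, and
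$$v_t=\mathbb E(\nabla\ln F(\omega_1)|\mathcal F_t),\qquad\frac12\int_0^1\mathbb E\|v_t\|^2dt=\mathbb E\ln\frac F{\langle F\rangle}.$$

Here $F(\omega)=1/\int e^{(g_z,\omega)}dz$ and $\nabla\ln F=-g[\rho]$. The drift is a bounded Lipschitz function of the field in the uniform norm. The equation thus has a strong solution, and we may use the same $\beta$ for both tori. With $\rho_t=\mathbb E(\rho|\mathcal F_t)$ we obtain
$$X(z)=(g_z,\omega_1),\qquad\omega_1=\beta_1-\int_0^1g[\rho_t]\,dt,\qquad\int_0^1\mathbb E\|g[\rho_t]\|^2dt\lesssim\ln L,$$
and likewise with primes. The last bound holds because $\mathbb E\ln(F/\langle F\rangle)=d\ln L-u(0)$.

Let $a_j=2^{jH}\rho_t(2^{j-1}<|z|\le2^j)$. Take bumps $h_j\ge0$ of size $2^j$, at least $1$ on these shells and zero at the origin. By (7), $|(h_j,h_k)_A|\lesssim2^{-2H\max(j,k)}$. So any finite sum $h=\sum_ja_j2^{jH}h_j$ has $\|h\|_A^2\lesssim\sum_ja_j^2\le\rho_t[h]$. By (23), $\sum_ja_j^2\lesssim\|g[\rho_t]\|^2$, and hence
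$$\int_0^1dt\,\mathbb E\sum_j(a_j+a'_j)^2\lesssim\ln L .\tag{24}$$

Now put $R=L^\eta$ with $\eta=(1-H)/(4d+4)$. Let $w(z)$ equal $1$ for $|z|\le R$ and $0$ for $|z|\ge R^2$, and be linear in $\ln|z|$ in between. For a function $f$, define $N_t^f=g[f\rho_t]-g'[f\rho'_t]$. The difference of the two fields is
$$\delta(z)=X(z)-X'(z)=-\int_0^1(g_z,N_t^1)\,dt+(g_z-g'_z,\omega'_1).\tag{25}$$
By (22), the last term has $\|\cdot\|_2$ norm $O(|z|L^{H-1}\sqrt{\ln L})$.

We also have $\delta=\ln\rho-\ln\rho'+V(0)-V'(0)$, and $(\rho-\rho')(\ln\rho-\ln\rho')\ge0$. Since both densities have mass one, (13) gives
$$\mathbb E\int w^2(\rho-\rho')\,\delta\ \ge\ -\mathbb E\Big(|V(0)-V'(0)|\,(\rho+\rho')[1-w^2]\Big)\ \ge\ -CR^{-H/2}.$$
Insert (25) and condition on $\mathcal F_t$. Theorem 1 gives $\|\rho(z)\|_2+\|\rho'(z)\|_2\lesssim1$. Together with (22), this yields
$$\int_0^1\mathbb E(N_t^{w^2},N_t^1)\,dt\le CR^{-H/2}+CR^{2d+2}L^{H-1}\sqrt{\ln L}\le CL^{-c}.$$

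As in step (iv) of Lemma 1, $(N^{w^2}_t,N^1_t)-\|N^w_t\|^2$ is a double integral containing the factor $\frac12(w(z)-w(y))^2$. By (8) its absolute value is at most
$$\frac C{(\ln R)^2}\sum_{j,k}(1+|j-k|)^2\,2^{-\kappa|j-k|}(a_j+a_j')(a_k+a'_k)\lesssim\frac1{(\ln L)^2}\sum_j(a_j+a'_j)^2.$$
With (24) we conclude that
$$\int_0^1\mathbb E\|N_t^w\|^2dt\lesssim\frac1{\ln L}.\tag{26}$$

### 4.2 Moments and two-point amplitude

We now prove Theorem 3. In (25) write $N^1=N^w+N^{1-w}$. The first part is controlled by (26). The second is carried by $|y|\ge R$ and is controlled by (8) and (24). For $|z|\le\sqrt R$ this gives
$$\|\delta(z)\|_2\lesssim(1+|z|)(\ln L)^{-1/2}.$$
For $B=B(0,r)$ with $1\le r\le\sqrt R$,
$$\frac{\rho(0)}{\rho'(0)}\ge\int_B\rho\,e^{-\delta}\ge1-\int_{B^c}\rho-\int_B\rho\,|\delta| ,$$
and the same holds with the tori exchanged. Let $1-\zeta$ be the ratio of the smaller of $\rho(0),\rho'(0)$ to the larger. Then
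$$\mathbb E\zeta\lesssim r^{-H}+r^{d+1}(\ln L)^{-1/2}\lesssim(\ln L)^{-c},$$
if $r$ is a small power of $\ln L$.

We have $L^d\langle\rho(0)^q\rangle=\mathbb E\rho(0)^{q-1}$ and
$$|\rho(0)^{q-1}-\rho'(0)^{q-1}|\lesssim\zeta\,\big(\rho(0)^{q-1}+\rho'(0)^{q-1}\big).$$
By Theorem 1, the last bracket has a bounded moment of some order greater than one. Hölder's inequality shows that $L^d\langle\rho(0)^q\rangle$ varies by $O((\ln L)^{-c'})$ between $L$ and $L^2$. These variations are summable along $L,L^2,L^4,\dots$. Hence $Y_q$ exists, and it is positive by Theorem 1.

For the two-point function, put $\varphi(\xi)=|\xi|^{d+H}\Phi_2(0,\xi)$. Theorems 1 and 2 give $\varphi\asymp1$ and
$$\nu(x)=L^dC_2(0,x)=|x|^{-d-H}\varphi(x/L)\Big[1+O\big(|x|^{-H/(1+H)}\big)\Big].\tag{27}$$
It suffices to show that $\varphi$ has a limit at $0$.

Let $\xi$ be small and $|\xi|^2\le|\xi'|\le|\xi|$. Choose $L$ so that $x=L\xi$ has length $L^{\eta/2}$. Put $L'=|x|/|\xi'|$, which lies in $[L,L^2]$, and rotate the second torus so that $x$ corresponds to $\xi'$. For $h=\chi_{x,\varepsilon|x|}$ with $\varepsilon\le1/4$, apply (23) to $m=w(\rho_t-\rho_t')$. Equations (22) and (26) give
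$$|\nu[h]-\nu'[h]|\lesssim(\varepsilon|x|)^{-H}(\ln L)^{-1/2}.$$
By Lemma 3, $\nu$ and $\nu'$ vary by a factor $1+O(\varepsilon)$ on the support of $h$. With (27) this gives
$$|\varphi(\xi)-\varphi(\xi')|\lesssim\varepsilon+\varepsilon^{-d-H}(\ln L)^{-1/2}+L^{-c}.$$
If $\varepsilon$ is a small negative power of $\ln L$, the right side is bounded by a negative power of $\ln(1/|\xi|)$. This is summable along $|\xi|,|\xi|^2,|\xi|^4,\dots$. So $\varphi$ has a limit $c_{d,H}>0$, independent of the direction. ∎

### 4.3 Discussion of the results

Let $I_q=\int\rho^q$. The two multifractal exponents are
$$\tilde\tau(q)=-\lim_{L\to\infty}\frac{\ln\langle I_q\rangle}{\ln L},\qquad\tau(q)=-\lim_{L\to\infty}\frac{\langle\ln I_q\rangle}{\ln L}.$$
Theorem 1 gives $\langle I_q\rangle\asymp1$. For $q\ne1$, choose $q'>0$ and $0<t<1$ with $tq+(1-t)q'=1$. Hölder's inequality gives $I_q^tI_{q'}^{1-t}\ge1$, so that $|\ln I_q|\lesssim I_q+I_{q'}$. Therefore
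$$\tau(q)=\tilde\tau(q)=0\qquad\text{for all }q>0,\ 0<H<1,\ d\ge1 .$$
This answers the question of Comtet and Texier for power-law correlations. However small $H$ is, the multifractal spectrum of the logarithmic case does not survive.

The exponent $H$ shows up in the spatial correlations instead. By Theorem 1, the averaged spread $\langle\iint|x-y|^p\rho(x)\rho(y)\rangle$ is bounded for $0<p<H$, of order $\ln L$ for $p=H$, and of order $L^{p-H}$ for $p>H$.

In one dimension, a random mass with correlations $|x|^{-\gamma}$, $0<\gamma<1$, corresponds to $H=1-\gamma/2$. Takeda and Ichinose (2003), working numerically with a piecewise constant mass, reported decay exponents which depend on the power of $\psi_0$. For the Gaussian model (2), Theorem 1 shows that the exponent is $2-\gamma/2$ for every positive power.

For $d=1$ and $H=1/2$, the minimal spanning tree consists of all the gaps but the longest, which is of order $L$. Thus (3) agrees with (1). Comparison with (4) gives $\Phi_n=(2\pi)^{-(n-1)/2}\prod_i(l_i/L)^{-3/2}$ and $c_{1,1/2}=(2\pi)^{-1/2}$.

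For other values of $d$ and $H$ we have no closed form for $\Phi_n$, $Y_q$ or $c_{d,H}$. Our constants are not uniform as $H\to0$, so the crossover to the logarithmic case is not covered.
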